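\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title{\textbf{The Levine--Weinberger inequality\\ fails for immersed domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We compare the Dirichlet eigenvalues $\lambda_k$ and the Neumann eigenvalues
$\mu_k$ of flat domains that are immersed, but not necessarily embedded, in
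$\R^n$. We determine the largest index shift $s$ for which
$\mu_{k+s}\leqslant\lambda_k$ always holds. In every dimension $n\geqslant2$ it
equals one, although the value conjectured for embedded domains is $n$. For
contractible domains it equals two in the plane and one in all higher
dimensions. We construct immersed domains, contractible if $n\geqslant3$, on
which any prescribed finite number of the ratios $\mu_{k+1}/\lambda_k$ are
arbitrarily close to one. Hence Friedlander's inequality admits no improvement,
in the index or in the constant, that rests on flatness and topology alone.
\medskip
\begin{itemize}
\item[\textbf{MSC\,2020:}] 35P15, 58J50, 35B27.
\item[\textbf{Keywords:}] Dirichlet and Neumann eigenvalues,
Levine--Weinberger conjecture, Friedlander's inequality, flat manifolds,
multi-sheeted domains, homogenization.
\end{itemize}
\end{abstract}

%---------------------%
\section{Introduction}
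%---------------------%
Two lines of research meet in this paper. The first is the comparison of the
Dirichlet eigenvalues $\lambda_1\leqslant\lambda_2\leqslant\dots$ and the
Neumann eigenvalues $0=\mu_1\leqslant\mu_2\leqslant\dots$ of the Laplacian in a
bounded domain of $\R^n$. After the early results of P\'olya \cite{Polya} and
Payne \cite{Payne}, Levine and Weinberger \cite{LW} proved that
\begin{equation}\label{LW}
  \mu_{k+n}\leqslant\lambda_k\,,\qquad k\geqslant1\,,
\end{equation}
for convex domains. It is conjectured that convexity is superfluous, see
\cite[Conj.~3.2.42]{LMP}. For general domains Friedlander \cite{Friedlander}
established
\begin{equation}\label{Fr}
  \mu_{k+1}\leqslant\lambda_k\,,\qquad k\geqslant1\,,
\end{equation}
and Filonov \cite{Filonov} gave a short proof of the strict inequality.
Rohleder \cite{Rohleder,Rohleder2} proved \eqref{LW} for simply connected planar
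domains. The inequality $\mu_3<\lambda_1$ was recently obtained without any
topological hypothesis by Tang and Zhang \cite{TZ} for $n=2$ and by Filonov
\cite{Filonov3} for $n\geqslant3$. Shifts growing with the index or with the
dimension are studied in \cite{Freitas,Filonov2}.

The second line asks how much of the Euclidean structure such inequalities
require. Mazzeo \cite{Mazzeo} extended \eqref{Fr} to symmetric spaces of
non-compact type and found counterexamples on the sphere. Hua, M\"unch and Zhang
\cite{HMZ} carried Rohleder's method, for $k=1$, to a class of curved surfaces;
the first Betti number enters their index shift. On the product of an interval
with a small flat torus, any given number of the inequalities \eqref{Fr} become
equalities. The same kind of example refutes Payne's buckling conjecture on flat
surfaces \cite{BL}. These examples, however, depend on short closed geodesics.
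They are not simply connected and cannot be developed into $\R^n$.

This leaves a natural question, which to our knowledge has not been decided.
\begin{quote}
\emph{Is \eqref{LW} a consequence of flatness? In other words, does it hold for
domains that are immersed in $\R^n$ and are allowed to overlap themselves, at
least when they are contractible?}
\end{quote}
There is evidence for a positive answer. The arguments of Filonov \cite{Filonov}
and of Rohleder \cite{Rohleder} use only plane waves, parallel vector fields and
integration by parts. As we check in Section~\ref{Sec.universal}, they remain
valid for immersed domains. In particular, the answer is positive for
contractible domains in the plane.

We show that it is negative in all the remaining cases, and as negative as it
can be. Even the shift two fails, and the Neumann spectrum can be made to look
like the Dirichlet spectrum with a single zero added. The conjecture for embedded
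domains is neither proved nor disproved here. What follows for it is that every
proof in dimension $n\geqslant3$ has to use the absence of overlaps in an
essential way.

Let us describe the mechanism informally; precise statements are given in
Section~\ref{Sec.results}. We start with a convex domain $\Om$ and attach to its
surroundings a pile of cubes lying on different sheets. Consecutive cubes
communicate through a fine system of windows, so that the pile behaves like a
single medium whose density is the number of sheets. This number grows
exponentially towards one corner. Such a medium is heavy and has a large spectral
gap (Section~\ref{Sec.weight}), so at bounded frequencies it can only move as a
rigid body. It contributes the Neumann eigenvalue zero and otherwise clamps the
boundary of $\Om$. In dimension $n\geqslant3$ there is enough room to join all
the windows between two cubes into a single one, which makes the whole domain
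contractible (Section~\ref{Sec.domain}).

That sheets joined through many small openings homogenize to a coupled system is
a known principle, see \cite{BK}. We need only a one-sided estimate of this kind
and prove it directly in Section~\ref{Sec.spectrum}.

%---------------------%
\section{Main results}\label{Sec.results}
%---------------------%
Throughout the paper $n\geqslant2$.

\begin{definition}
Let $\widetilde M$ be a connected smooth $n$-manifold and let
$\pi:\widetilde M\to\R^n$ be a local diffeomorphism. An \emph{immersed domain} is
a non-empty, connected, relatively compact open set $M\subset\widetilde M$ with
Lipschitz boundary, equipped with the flat metric pulled back by $\pi$.
\end{definition}

Bounded Lipschitz domains of $\R^n$ correspond to injective $\pi$. The Dirichlet
and Neumann Laplacians on $M$ are defined by the form $\|\nabla f\|^2$ on
$H_0^1(M)$ and on $H^1(M)$, respectively. Their spectra are discrete. We denote
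the eigenvalues, repeated according to multiplicity, by $\lambda_k(M)$ and
$\mu_k(M)$, $k\geqslant1$. All norms are $L^2$-norms, and a subscript indicates
the set of integration.

We first record what survives from the Euclidean theory. Both proofs are known
and only have to be read in the present setting.

\begin{proposition}\label{Prop.universal}
Let $M$ be an immersed domain and $k\geqslant1$.
\begin{enumerate}
\item One has $\mu_{k+1}(M)\leqslant\lambda_k(M)$.
\item If $n=2$ and $M$ is simply connected, then
$\mu_{k+2}(M)\leqslant\lambda_k(M)$.
\end{enumerate}
\end{proposition}

Our main result says that nothing more is true.

\begin{theorem}\label{Thm.main}
Let $\Om\subset\R^n$ be a bounded convex domain, let $K\geqslant1$ be an integer
and let $\eta>0$. There exists an immersed domain $M$ of volume $|M|>1/\eta$,
containing an isometric copy of $\Om$, such that
\begin{equation}\label{main}
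  \lambda_k(\Om)-\eta\ <\ \mu_{k+1}(M)\ \leqslant\ \lambda_k(M)\ \leqslant\
  \lambda_k(\Om)\,,\qquad k=1,\dots,K\,.
\end{equation}
If $n\geqslant3$, the domain $M$ can be chosen contractible.
\end{theorem}

\begin{corollary}\label{Cor.fail}
For every $K$ there is an immersed domain, contractible if $n\geqslant3$, with
\begin{equation}\label{fail}
  \mu_{k+2}(M)>\lambda_k(M)\,,\qquad k=1,\dots,K\,.
\end{equation}
\end{corollary}
\begin{proof}
Let $\Om$ be a rectangular box whose sides $a_i$ are such that the numbers
$a_i^{-2}$ are linearly independent over $\mathbb{Q}$. Its Dirichlet eigenvalues
are simple. Apply Theorem~\ref{Thm.main} with $K+1$ in place of $K$ and with
$\eta$ smaller than the first $K$ gaps. Then
$\mu_{k+2}(M)>\lambda_{k+1}(\Om)-\eta>\lambda_k(\Om)\geqslant\lambda_k(M)$.
\end{proof}

For the disc one has $\mu_4>\lambda_1$. Hence the largest $s$ such that
$\mu_{k+s}\leqslant\lambda_k$ holds for all $k$ and all domains of a given class
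is as follows.
\begin{center}
\begin{tabular}{l|cc}
 & $n=2$ & $n\geqslant3$\\ \hline
all immersed domains & $1$ & $1$\\
contractible immersed domains & $2$ & $1$
\end{tabular}
\end{center}
In particular, the inequality $\mu_3<\lambda_1$ of \cite{TZ,Filonov3} is false
for immersed domains. By \eqref{main}, neither can \eqref{Fr} be improved to
$\mu_{k+1}\leqslant c\,\lambda_k$ with a constant $c=c(n,k)<1$.

The overlaps can be removed by an arbitrarily small deformation in one extra
dimension.

\begin{theorem}\label{Thm.hyper}
For every $K$ and every $\eta>0$ there is a compact connected hypersurface with
Lipschitz boundary, smoothly embedded in $(0,1)^n\times(-\eta,\eta)$ and
contractible if $n\geqslant3$, which satisfies \eqref{fail} and has the following
properties. All its principal curvatures are less than $\eta$ in absolute value,
and its normal makes an angle less than $\eta$ with the last coordinate axis.
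\end{theorem}

\begin{remark}
1.~In Theorem~\ref{Thm.main} the volume is arbitrarily large while $\mu_2(M)$
stays close to $\lambda_1(\Om)$. Hence $\mu_2(M)\,|M|^{2/n}$ is unbounded on
contractible immersed domains of dimension $n\geqslant3$. The inequalities of
Szeg\H{o} and Weinberger \cite{Szego,Weinberger} and of Kr\"oger \cite{Kroger}
thus have no counterpart in this class, whatever the constant.
\smallskip\\
2.~Our domains have many sheets, and we have made no attempt to economize. We do
not know the smallest number of sheets for which \eqref{LW} can fail.
\end{remark}

%-----------------------------------%
\section{The universal inequalities}\label{Sec.universal}
%-----------------------------------%
In this section we prove Proposition~\ref{Prop.universal}. Let $\phi_j$ and
$\psi_j$ be orthonormal Dirichlet and Neumann eigenfunctions of $M$, and let
$\mathcal{D}$ be the span of $\phi_1,\dots,\phi_k$.

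The first part is Filonov's argument \cite{Filonov}. The functions
$e_\omega:=\exp(\mathrm{i}\,\omega\cdot\pi)$ with $|\omega|^2=\lambda_k$ are
linearly independent, so one of them does not belong to $\mathcal{D}$. It
satisfies $-\Delta e_\omega=\lambda_ke_\omega$ and
$|\nabla e_\omega|^2=\lambda_k|e_\omega|^2$. With respect to the form
$\|\nabla f\|^2-\lambda_k\|f\|^2$ it is therefore a null vector orthogonal to
$H^1_0(M)$. The form is thus non-positive on
$\mathcal{D}\oplus\mathbb{C}e_\omega$, and the minimax principle gives
$\mu_{k+1}\leqslant\lambda_k$.

The second part is Rohleder's argument \cite{Rohleder}. Increasing $k$ if
necessary, we may assume that $\lambda_k<\lambda_{k+1}$. The map $\pi$ identifies
vector fields on $M$ with pairs of functions. Put $\nabla^\perp:=(-\p_2,\p_1)$.
A square integrable field orthogonal to $\nabla^\perp H_0^1(M)$ is curl-free, and
hence a gradient because $M$ is simply connected and Lipschitz. Consequently, the
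fields
$$
  \mu_j^{-1/2}\,\nabla\psi_j\quad(j\geqslant2)\,,\qquad
  \lambda_j^{-1/2}\,\nabla^\perp\phi_j\quad(j\geqslant1)
$$
form an orthonormal basis. Let $A$ be the self-adjoint operator having them as
eigenvectors, with the eigenvalues $\mu_j$ and $\lambda_j$. If both components of
$X$ lie in $H_0^1(M)$, integration by parts and Parseval's identity give
$$
  \|A^{1/2}X\|^2=\|\dv X\|^2+\|\curl X\|^2=\|\nabla X\|^2\,.
$$
Hence the form of $A-\lambda_k$ is non-positive on $\mathcal{D}\times\mathcal{D}$.
It remains so after the eigenvector $\nabla^\perp\phi_k$ is added. This
eigenvector does not belong to $\mathcal{D}\times\mathcal{D}$. Indeed, otherwise
the extension of $\phi_k$ by zero would solve the Helmholtz equation in
$\widetilde M$, and so would vanish by analyticity. Therefore $A$ has at least
$2k+1$ eigenvalues not exceeding $\lambda_k$. Exactly $k$ of them come from the
Dirichlet problem, and we conclude that $\mu_{k+2}\leqslant\lambda_k$.
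\hfill\qed

%---------------------------------%
\section{Definition of the domain}\label{Sec.domain}
%---------------------------------%
We write $Q_r:=(0,r)^n$ and $Q:=Q_1$. After a translation and a dilation we may
assume that $\overline\Om\subset(\frac14,\frac34)^n$. The construction depends on
an integer $N\geqslant2$ and on a number $\e>0$ such that $1/(N\e)$ is an integer
not less than three. Eventually $N$ will be large and fixed, and $\e$ will be
small.

\subsection{Sheets and slits}
Put
\begin{equation}\label{nu}
  \nu_i:=N\,2^{(n+2)(N-i)}\,,\qquad i=1,\dots,N\,.
\end{equation}
Let $r_1\geqslant\dots\geqslant r_J$ be the list in which $i/N$ appears exactly
$\nu_i$ times, and let $r_0:=1$. The \emph{sheets} are the cubes $B_j:=Q_{r_j}$,
$0\leqslant j\leqslant J$. They are nested, with $B_0=B_1=Q$ and $B_J=Q_{1/N}$,
and they do not depend on $\e$. For $0\leqslant j<J$, the sheets $B_j$ and
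$B_{j+1}$ will be tied together over the region
$$
  R_0:=Q\setminus\overline\Om\,,\qquad R_j:=B_{j+1}\quad(j\geqslant1)\,.
$$

Let $I_j:=[\frac15,\frac25]$ for even $j$ and $I_j:=[\frac35,\frac45]$ for odd
$j$. Let $P_j$ be the set of all $p\in\Z^n$ with $p_1\geqslant1$ such that the
cell $\e(p+[0,1]^n)$ is contained in $\overline{B_{j+1}}$; for $j=0$ we require
in addition that the cell does not meet $\overline\Om$. For $p\in P_j$ we
introduce a \emph{gate} and a box around it,
$$
  G_{j,p}:=\e\big(p+\{\tfrac12\}\times I_j^{\,n-1}\big)\,,\qquad
  G_{j,p}^+:=\e\big(p+[\tfrac25,\tfrac35]\times I_j^{\,n-1}\big)\,.
$$
We now define a closed \emph{slit} $S_j$ containing the gates, and a
\emph{window} $W_j\subset S_j$.

\paragraph{Case $n=2$.}
The gates are vertical segments. We let $S_j$ be their union, and we obtain $W_j$
by removing their endpoints. The left and right sides of $W_j$ have the usual
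meaning.

\paragraph{Case $n\geqslant3$.}
Write $x=(y,z)\in\R^2\times\R^{n-2}$. Let $\beta_j$ be the planar segment
$[0,\frac\e2]\times\{\frac\e3\}$ for even $j$ and
$[0,\frac\e2]\times\{\frac{2\e}3\}$ for odd $j$. Consider all $q\in\Z^{n-2}$ for
which
$$
  Z_{j,q}:=\e\big(q+I_j^{\,n-2}\big)\subset(0,r_{j+1})^{n-2}\,.
$$
If $(p_3,\dots,p_n)=q$, then $G_{j,p}=g_p\times Z_{j,q}$ and
$G^+_{j,p}=g_p^+\times Z_{j,q}$, where $g_p^+$ is a closed rectangle and $g_p$ is
its vertical midline. For each $q$ we choose a simple planar arc $\gamma_{j,q}$,
made of finitely many segments parallel to the axes, with the following
properties.
\begin{itemize}
\item[(a)] It starts on the line $x_1=0$ and its initial part is $\beta_j$. Apart
from the starting point it lies in the open square $(0,r_{j+1})^2$.
\item[(b)] It runs upwards through each of the segments $g_p$ belonging to $q$,
and it meets $g_p^+$ in $g_p$ only.
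\item[(c)] It does not meet $\beta_{j+1}$. If $j=0$, then
$\gamma_{0,q}\times Z_{0,q}$ does not meet $\overline\Om$.
\end{itemize}
To see that such an arc exists, remove from the square the segments $\beta_j$ and
$\beta_{j+1}$, the rectangles $g_p^+$ and, for $j=0$, the planar projection of
$\overline\Om\cap(\R^2\times Z_{0,q})$. These are pairwise disjoint compact convex
sets, and the remainder is connected. Join the free end of $\beta_j$ to the lower
end of one of the $g_p$, join the upper end of that segment to the lower end of
the next one, and so on. Each new cross-cut joins two different boundary
components of the remaining domain. It therefore leaves this domain connected,
and the process can be continued.

Denoting by a circle the removal of the endpoints of an arc, or of the boundary
of a cube, we set
\begin{align*}
  S_j&:=\big(\beta_j\times[0,r_{j+1}]^{n-2}\big)\cup
        \bigcup_q\big(\gamma_{j,q}\times Z_{j,q}\big)\,,\\
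  W_j&:=\big(\beta_j^\circ\times(0,r_{j+1})^{n-2}\big)\cup
        \bigcup_q\big(\gamma_{j,q}^\circ\times Z_{j,q}^\circ\big)\,.
\end{align*}
Thus $S_j$ is a comb with a flat base and winding teeth. The set $W_j$ is
relatively open in $S_j$ and is a polyhedral hypersurface in $B_{j+1}$. The
orientation of the arcs defines its left and right sides.

\medskip
We put $S_{-1}=S_J:=\varnothing$. In both cases the following properties are
immediate from the definitions.
\begin{itemize}
\item[(S1)] $S_j\cap S_{j+1}=\varnothing$ and $S_0\cap\overline\Om=\varnothing$.
\item[(S2)] The box $G^+_{j,p}$ meets $S_{j-1}\cup S_j\cup S_{j+1}$ in $G_{j,p}$
only. The left side of the gate is the one with smaller $x_1$.
\item[(S3)] $S_j$ lies in finitely many hyperplanes parallel to the $x_n$-axis.
\item[(S4)] The system of layers $T_\e:=\{x:\ x_n/\e\in\Z+(0,\frac15)\}$ does not
meet $S_j$ if $n=2$. If $n\geqslant3$, it meets $S_j$ only in points with
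$x_1\leqslant\e/2$ and $x_2\in\{\e/3,2\e/3\}$.
\end{itemize}

\subsection{Gluing}
Let $M_\e$ be the disjoint union of the slit sheets
$$
  B_j':=B_j\setminus(S_{j-1}\cup S_j)\,,\qquad 0\leqslant j\leqslant J\,,
$$
and of the windows $W_j$, $0\leqslant j<J$. Let $\pi:M_\e\to Q$ be the obvious
map. A neighbourhood of a point of $W_j$ is a small ball whose part to the left
of $W_j$ is taken in $B_j'$ and whose part to the right of $W_j$ is taken in
$B_{j+1}'$.

By (S1), two distinct points with the same projection have small neighbourhoods
that use different sheets. So $M_\e$ is a Hausdorff manifold and $\pi$ is a local
diffeomorphism. The first sheet $B_0'$ contains $\overline\Om$. For $n=2$ the
manifold is clearly connected. In higher dimensions more is true.

\begin{lemma}\label{Lem.contract}
If $n\geqslant3$, then $M_\e$ is contractible.
\end{lemma}
\begin{proof}
Let $\rho:M_\e\to(0,1)^{n-2}$ be the $z$-component of $\pi$, and fix $z$. The
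sheets that meet the fibre $\rho^{-1}(z)$ are $B_0',\dots,B_l'$, where $l$ is the
last index with $z\in(0,r_l)^{n-2}$. Each of them meets the fibre in an open
square from which at most two disjoint simple polygonal arcs have been removed.
By (a), each of these arcs has one endpoint, and no other point, on the boundary
of the square. Each piece is therefore a simply connected planar domain.

For $j<l$, the pieces number $j$ and $j+1$ are glued along exactly one open arc.
It is $\gamma_{j,q}^\circ$ if $z\in Z_{j,q}^\circ$ for some $q$, and
$\beta_j^\circ$ otherwise. By van Kampen's theorem the fibre is a connected and
simply connected surface. It is not compact, so it is contractible.

The map $\rho$ is a surjective submersion. In particular it is a Serre
microfibration, which means that homotopies of discs can be lifted for a short
time. A Serre microfibration with weakly contractible fibres is a Serre fibration
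\cite[Lem.~2.2]{Weiss}. The base being contractible, all homotopy groups of
$M_\e$ vanish, and the claim follows from Whitehead's theorem.
\end{proof}

\subsection{Removal of the slits}
The manifold $M_\e$ is not yet an immersed domain in the sense of our definition.
We shall replace it by a slightly smaller set.

Choose a finite rectangular grid in $\R^n$ such that all the sets $B_j$, $S_j$
and $W_j$ are unions of its open cells of various dimensions. Then $M_\e$ is a
finite union of lifted cells, and the open star of each of them is mapped
homeomorphically onto an open box. Hence
\begin{equation}\label{boxes}
  M_\e=U_1\cup\dots\cup U_m\,,
\end{equation}
where $\pi$ maps each open set $U_a$ homeomorphically onto a box with edges
parallel to the axes. In particular, $H^1(M_\e)$ is compactly embedded in
$L^2(M_\e)$, and the Neumann eigenvalues $\mu_k(M_\e)$ are well defined.

For small $s>0$, move every face of every $U_a$ inwards by a positive amount less
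than $s$. We choose these amounts so that no two faces, of the same box or of
different boxes, project into the same hyperplane. Denote the resulting open
boxes by $U_a^s$ and their union by $M_\e^s$.

\begin{lemma}\label{Lem.Lip}
For small $s$ the set $M_\e^s$ is an immersed domain, contains $\Om$, and is
homotopy equivalent to $M_\e$. Moreover, $|M_\e^s|\to|M_\e|$ as $s\to0$, and
$$
  \liminf_{s\to0}\mu_k(M_\e^s)\geqslant\mu_k(M_\e)\,,\qquad k\geqslant1\,.
$$
\end{lemma}
\begin{proof}
The set $M_\e^s$ is relatively compact in $M_\e$, and it contains any given
compact subset once $s$ is small. This proves the statements on $\Om$ and on the
volume.

Two continuous sections of $\pi$ that agree at a point agree on every connected
set on which both are defined and which contains that point. So every non-empty
intersection of the $U_a$, or of the $U_a^s$, is a box. For small $s$ the two
covers have the same nerve, and the nerve theorem \cite[Cor.~4G.3]{Hatcher} gives
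the homotopy equivalence. In particular, $M_\e^s$ is connected.

Take a boundary point of $M_\e^s$ as the origin of the coordinates. Near this
point, $M_\e^s$ is a union of intersections of half-spaces $\{\pm x_i>0\}$, and
each index $i$ occurs at most once. After reflecting some coordinates, the set is
locally invariant under translations by vectors of the positive orthant. It is
therefore the epigraph of a Lipschitz function in the direction $(1,\dots,1)$.

Finally, take a sequence $s\to0$ realizing the lower limit, which we may assume
to be finite. Let $u^s$ be any of the first $k$ orthonormal Neumann
eigenfunctions of $M_\e^s$, extended by zero. Composed with the natural affine
map $U_a\to U_a^s$, it is bounded in $H^1(U_a)$. Along a subsequence, therefore,
$u^s1_{U_a^s}$ converges in $L^2(U_a)$ for every $a$. It follows that $u^s$
converges locally in $L^2$. Since
$|u^s|^2\leqslant\sum_a|u^s|^21_{U_a^s}$, it converges in $L^2(M_\e)$. The $k$
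limits are orthonormal and belong to $H^1(M_\e)$. By weak lower semicontinuity,
the Rayleigh quotient on their span does not exceed $\liminf\mu_k(M^s_\e)$. It
remains to apply the minimax principle.
\end{proof}

%-------------------------%
\section{The heavy medium}\label{Sec.weight}
%-------------------------%
In the limit $\e\to0$ the sheets $B_1,\dots,B_J$ will carry one and the same
function $g\in H^1(Q)$. Its mass and its energy are
$$
  \mathfrak{m}[g]:=\sum_{j=1}^J\|g\|^2_{B_j}
  =\sum_{i=1}^N\nu_i\|g\|^2_{Q_{i/N}}\,,\qquad
  \mathfrak{e}[g]:=\sum_{i=1}^N\nu_i\|\nabla g\|^2_{Q_{i/N}}\,.
$$
Since $\nu_N=N$, we have
\begin{equation}\label{heavy}
  \|g\|_Q^2\leqslant\mathfrak{m}[g]\,,\qquad
  \|\nabla g\|_Q^2\leqslant N^{-1}\,\mathfrak{e}[g]\,.
\end{equation}
The exponential growth in \eqref{nu} produces a large spectral gap.

\begin{lemma}\label{Lem.gap}
If $g\in H^1(Q)$ has zero mean over $Q_{1/N}$, then
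$$
  \mathfrak{m}[g]\leqslant c_n\,N^{-2}\,\mathfrak{e}[g]\,,\qquad
  c_n:=2^{n+2}n\,.
$$
\end{lemma}
\begin{proof}
We abbreviate $\|\cdot\|_{Q_{i/N}}$ by $\|\cdot\|_i$. Let $1\leqslant i<N$ and
$\theta:=i/(i+1)\geqslant\frac12$. For $x\in Q_{(i+1)/N}$ we have
$(1-\theta)|x|\leqslant\sqrt n/N$. Writing
$g(x)-g(\theta x)=\int_\theta^1x\cdot\nabla g(tx)\,dt$ and using Minkowski's
inequality, we get
$$
  \|g-g(\theta\,\cdot)\|_{i+1}^2\leqslant2^nnN^{-2}\|\nabla g\|_{i+1}^2\,.
$$
Moreover, $\|g(\theta\,\cdot)\|^2_{i+1}\leqslant2^n\|g\|_i^2$. As
$2^{n+1}\nu_{i+1}=\nu_i/2$, it follows that
$$
  \nu_{i+1}\|g\|_{i+1}^2\leqslant\tfrac12\,\nu_i\|g\|_i^2
  +2^{n+1}nN^{-2}\,\nu_{i+1}\|\nabla g\|_{i+1}^2\,.
$$
On the smallest cube the Poincar\'e inequality gives
$\|g\|_1^2\leqslant N^{-2}\|\nabla g\|_1^2$. Multiplying this by $\nu_1$ and
adding all the inequalities, we obtain
$\mathfrak{m}[g]\leqslant\frac12\mathfrak{m}[g]
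+2^{n+1}nN^{-2}\mathfrak{e}[g]$.
\end{proof}

%-------------------------%
\section{Neumann spectrum}\label{Sec.spectrum}
%-------------------------%
In this section we prove Theorems~\ref{Thm.main} and~\ref{Thm.hyper}. For a
function $f$ on $M_\e$ we denote by $f_j$ its restriction to $B_j'$, regarded as
a function defined almost everywhere in $B_j$. By $\nabla f_j$ we mean the
gradient in $B_j'$. The windows have measure zero, so $\|f\|^2$ and
$\|\nabla f\|^2$ are the sums of the contributions of the sheets.

\subsection{Auxiliary results}
Let $N$ be fixed. Consider a sequence of admissible numbers $\e\to0$ and
functions $f^\e\in H^1(M_\e)$ with uniformly bounded $H^1$-norms. The first lemma
shows that the slits, however winding, do not destroy compactness.

\begin{lemma}\label{Lem.compact}
Along a subsequence, $f_j^\e\to g_j$ in $L^2(B_j)$ for every $j$. The limits
belong to $H^1(B_j)$ and satisfy
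$$
  \|\nabla g_j\|_{B_j}^2\leqslant5\liminf_{\e\to0}\|\nabla f_j^\e\|_{B_j}^2\,,
  \qquad
  \|\nabla g_0\|_\Om^2\leqslant\liminf_{\e\to0}\|\nabla f_0^\e\|_\Om^2\,.
$$
\end{lemma}
\begin{proof}
Fix $j$ and write $u:=f_j^\e$, $r:=r_j$; note that $r/\e$ is an integer. By (S3),
almost every line parallel to the $x_n$-axis avoids the slits. So $\p_nu$ is the
distributional derivative of $u$ in the whole cube $B_j$.

The other derivatives are controlled through the layers $T_\e$. For
$l\e<x_n<(l+1)\e$ with an integer $l$, set
$$
  F(x):=\frac5\e\int_{l\e}^{l\e+\e/5}u(x_1,\dots,x_{n-1},t)\,dt\,.
$$
Then $\|u-F\|_{B_j}\leqslant\e\|\p_nu\|_{B_j}$. By (S4), the function $F$ has a
square integrable distributional derivative $\p_1F$ in $B_j$, and square
integrable distributional derivatives $\p_iF$, $1<i<n$, in
$B_j\cap\{x_1>\e\}$. By the Schwarz inequality, the squared norm of each of them
is at most $5\|\p_iu\|_{B_j}^2$. Put
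$$
  \widetilde F(x):=F\big(\e+(1-\e/r)\,x_1,\,x_2,\dots,x_n\big)\,.
$$
The first argument is displaced by at most $\e$, so
$\|\widetilde F-F\|_{B_j}\leqslant\e\|\p_1F\|_{B_j}$. Altogether,
\begin{equation}\label{approx}
  \|u-\widetilde F\|_{B_j}\leqslant4\e\|\nabla u\|_{B_j}\,,\qquad
  \|\p_i\widetilde F\|_{B_j}^2\leqslant\frac5{1-\e/r}\,\|\p_iu\|_{B_j}^2
  \quad(i<n)\,,
\end{equation}
where the derivatives of $\widetilde F$ are distributional in all of $B_j$.

Expand $u$ in the cosine basis of the cube. The part with $n$-th index larger
than $L$ has norm $O(1/L)$, because $\p_nu$ is bounded in $L^2(B_j)$. For $i<n$,
the part with $i$-th index larger than $L$ has norm $O(1/L)+O(\e)$ by
\eqref{approx}. Hence a subsequence converges in $L^2(B_j)$ to some $g_j$, and
$\widetilde F$ has the same limit. The first inequality of the lemma follows by
weak lower semicontinuity, applied to $\p_nu$ and to $\p_i\widetilde F$, $i<n$.
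The second one holds because $\Om\subset B_0'$.
\end{proof}

The next lemma shows that the gates tie the sheets together.

\begin{lemma}\label{Lem.tie}
For $0\leqslant j<J$ one has $g_j=g_{j+1}$ almost everywhere in $R_j$.
\end{lemma}
\begin{proof}
Let $h:=(\e/10,0,\dots,0)$, and let $H_\e$ be the union of the left halves of the
boxes $G_{j,p}^+$, $p\in P_j$. By (S2), the interior of $G^+_{j,p}$ lifts to a
box in $M_\e$ whose left half lies in $B_j'$ and whose right half lies in
$B_{j+1}'$. Integrating along the segments from $x$ to $x+h$ in these boxes, we
find that
$$
  \int_{H_\e}\big|f^\e_{j+1}(x+h)-f_j^\e(x)\big|^2\,dx
  \leqslant|h|^2\,\|\nabla f^\e\|^2_{M_\e}\longrightarrow0\,.
$$
Let $C$ be a compact subset of $R_j$. The integrand converges in $L^1(C)$ to
$|g_{j+1}-g_j|^2$. For small $\e$, every cell meeting $C$ carries a gate. Hence
the characteristic function of $H_\e$ converges weakly-$*$ in $L^\infty(C)$ to
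the positive constant $\frac1{10}5^{1-n}$. Therefore
$\int_C|g_{j+1}-g_j|^2=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm.main}}
Let $1\leqslant k\leqslant K$, keep $N$ fixed, and put
$$
  \Lambda:=\liminf_{\e\to0}\mu_{k+1}(M_\e)\,,\qquad L:=\lambda_{K+1}(\Om)\,.
$$
Since $\Om\subset M_\e$, the minimax principle gives $\Lambda\leqslant L$. Let
$\Pi$ be the orthogonal projection in $L^2(\Om)$ onto the span of the first $k-1$
Dirichlet eigenfunctions of $\Om$. In the span of the first $k+1$ Neumann
eigenfunctions of $M_\e$ we can choose a function $f^\e$ with $\|f^\e\|=1$ that
satisfies the $k$ linear conditions
\begin{equation}\label{conditions}
  \int_{B_J}f_J^\e=0\,,\qquad\Pi\big(f_0^\e|_\Om\big)=0\,.
\end{equation}
It obeys $\|\nabla f^\e\|^2\leqslant\mu_{k+1}(M_\e)$.

We apply Lemmata~\ref{Lem.compact} and~\ref{Lem.tie} along a sequence realizing
the lower limit. With $g:=g_1\in H^1(Q)$, we get $g_j=g|_{B_j}$ for all
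$j\geqslant1$, and $g_0=g$ in $Q\setminus\overline\Om$. Moreover,
\begin{equation}\label{limit}
  \|g_0\|_Q^2+\mathfrak{m}[g]=1\,,\qquad
  \|\nabla g_0\|_\Om^2+\tfrac15\,\mathfrak{e}[g]\leqslant\Lambda\,,
\end{equation}
and the conditions \eqref{conditions} pass to the limit. In particular, $g$ has
zero mean over $B_J=Q_{1/N}$. Put $\delta:=5c_nL/N^2$, and let $N$ be so large
that $\delta<\frac12$. Lemma~\ref{Lem.gap}, \eqref{heavy} and \eqref{limit} yield
\begin{equation}\label{small}
  \|g\|_Q^2\leqslant\mathfrak{m}[g]\leqslant\delta\,,\qquad
  \|\nabla g\|_Q^2\leqslant5L/N\,,\qquad
  \|g_0\|_\Om^2\geqslant1-2\delta\,.
\end{equation}

The function $w:=g_0-g$ belongs to $H^1(Q)$ and vanishes almost everywhere
outside $\Om$. Since $\Om$ is convex, $w\in H_0^1(\Om)$. Using $\Pi g_0=0$, we
obtain
\begin{align*}
  \|g_0\|_\Om
  &\leqslant\|(1-\Pi)w\|_\Om+\|g\|_\Om
  \leqslant\lambda_k(\Om)^{-1/2}\,\|\nabla w\|_\Om+\|g\|_\Om\\
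  &\leqslant\lambda_k(\Om)^{-1/2}\big(\sqrt\Lambda+\sqrt{5L/N}\big)+\sqrt\delta\,.
\end{align*}
Together with \eqref{small}, this gives
$$
  \sqrt\Lambda\ \geqslant\
  \sqrt{\lambda_k(\Om)}\,\big(\sqrt{1-2\delta}-\sqrt\delta\big)-\sqrt{5L/N}\,.
$$
The right hand side tends to $\sqrt{\lambda_k(\Om)}$ as $N\to\infty$.

We can therefore fix $N>1/\eta$ such that $\Lambda>\lambda_k(\Om)-\eta$ for all
$k\leqslant K$. Next we fix $\e$ such that
$\mu_{k+1}(M_\e)>\lambda_k(\Om)-\eta$ for these $k$. Note that $|M_\e|>N$. By
Lemma~\ref{Lem.Lip}, for small $s$ the immersed domain $M:=M_\e^s$ contains
$\Om$, has volume larger than $1/\eta$, and satisfies the first inequality in
\eqref{main}. The second inequality is Proposition~\ref{Prop.universal}, and the
third one is the domain monotonicity of Dirichlet eigenvalues. If $n\geqslant3$,
then $M$ is contractible by Lemmata~\ref{Lem.contract} and~\ref{Lem.Lip}.
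\hfill\qed

\subsection{Proof of Theorem~\ref{Thm.hyper}}
Let $M=M_\e^s$ be the domain constructed above for a box
$\Om$ as in the proof of Corollary~\ref{Cor.fail}, placed so that
$\overline\Om\subset(\frac14,\frac34)^n$. Thus $M$ satisfies \eqref{fail} and
$\pi(\overline M)\subset Q$.

The windows are pairwise disjoint closed subsets of $M_\e$. For each $j$ choose a
smooth function $u_j\geqslant0$ on $M_\e$ which vanishes exactly on $W_j$, and
does so to infinite order. Put $u_{-1}=u_J:=1$ and define
$$
  H:=j+\frac{u_{j-1}}{u_{j-1}+u_j}\quad\text{on }B_j'\,,\qquad
  H:=j+1\quad\text{on }W_j\,.
$$
Near $W_j$, the difference $H-(j+1)$ equals $-u_j/(u_{j-1}+u_j)$ on the left side
and $u_j/(u_j+u_{j+1})$ on the right side. Both expressions vanish to infinite
order on $W_j$, so $H$ is smooth.

On $B_j'$ we have $j<H<j+1$. Hence the value of $H$ identifies the sheet or the
window in which a point lies, and $\pi$ is injective on each of these. For every
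$t>0$ the map $(\pi,tH)$ is therefore a smooth embedding of the compact set
$\overline M$ into $\R^{n+1}$. As $t\to0$, the height, the slope and the second
fundamental form of the image tend to zero uniformly. The induced metric
$\pi^*dx^2+t^2dH^2$ tends uniformly to the flat one. By the minimax principle all
Dirichlet and Neumann eigenvalues converge, so the finitely many strict
inequalities \eqref{fail} persist for small $t$.
\hfill\qed

\end{document}
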